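\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tW}{\tilde{\mathcal{W}}}
\newcommand{\nH}{\nabla_{H}}
\newcommand{\nV}{\nabla_{V}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the global subelliptic estimates for geometric Kramers-Fokker-Planck operators on closed manifolds}
\author{Claude}
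\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the maximal subelliptic estimate of Nier, Sang and White for geometric Kramers-Fokker-Planck operators on a closed manifold, including the vector bundle, the spectral parameter and the friction parameter $b$. It consists of two integrations by parts and the Heinz inequality. There is no localization, no model operator, no pseudodifferential calculus, and no commutator with a fractional power. The idea is to prove the estimate at a shifted level of regularity, where the unknown carries exactly one horizontal derivative, and to return to $L^2$ by duality and interpolation. The proof also replaces the factor $(1+b)^7$ of the known estimate by $(1+b)^2$, which is optimal for this class of operators.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Motivations}
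The hypoelliptic Laplacian of J.M.~Bismut \cite{Bis} acts on the cotangent bundle of a Riemannian manifold, and its main part is the sum of a harmonic oscillator in the fibers and of the geodesic vector field. Its analysis was developed by J.M.~Bismut and G.~Lebeau in \cite{BiLe}. In \cite{Leb1}\cite{Leb2}, G.~Lebeau proved by microlocal methods that such operators are maximally hypoelliptic, with a gain of $2/3$ of a derivative. F.~Nier, X.~Sang and F.~White obtained in \cite{NSW} a version which follows the friction parameter $b$ over the whole half-line $(0,+\infty)$. Their proof compares the operator with the complex Airy operator, after two partitions of unity, and handles the Sobolev spaces with an adapted pseudodifferential calculus.

In the euclidean case, F.~Bouchut \cite{Bou} had derived the maximal estimate from commutator identities. Recently C.~Villani \cite[Theorem~12.1]{Vil2} carried this scheme over to Riemannian manifolds. This appears to be the most elementary proof of Lebeau's result so far, and it is the closest to ours. In that approach, the curved geometry produces additional terms, namely the commutators of the geodesic field with fractional horizontal and vertical derivatives.

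The proof below never meets these terms. Up to normalization and a lower order perturbation, the operator is $L=K+S$, where $K$ is the harmonic oscillator plus a constant and $S$ is the skew-symmetric transport part. We define a weight $\Lambda$, which commutes with $K$, by
\[
\Lambda^6=b^2\nH^*\nH+\eps K^3 ,
\]
where $\nH$ is the horizontal gradient. The goal is $\|\Lambda^2v\|\leq C\|Lv\|$, and it is reached in three steps.
\begin{enumerate}
\item An integration by parts shows that $L-K/2$ is accretive for the norm $\|\Lambda^3v\|$. It is also accretive in $L^2$, hence for every intermediate norm.
\item A second integration by parts bounds one \emph{full} horizontal derivative of $v$. With the first step, it gives $\|\Lambda^3v\|\leq C\|\Lambda Lv\|$.
\item The same inequality for the adjoint gives $\|\Lambda^{-1}v\|\leq C\|\Lambda^{-3}Lv\|$. The goal lies between these two inequalities.
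\end{enumerate}
The existence of solutions, the essential maximal accretivity and the bound in the spectral parameter come out of the same steps.

The ingredients have a history. The use of the horizontal Laplacian and of the harmonic oscillator as a commuting pair is taken from \cite{NSW}. The second integration by parts is a form of the Pestov identity \cite{PeSh}. It is also the commutator argument behind \cite{Bou} and behind the mixed term in the functionals of \cite{Her}\cite{Vil1}. The stability of accretivity under interpolation is a classical consequence of the Heinz inequality \cite{Hei}\cite{Kat}. Sharp subelliptic estimates have been obtained by interpolation before, from smoothing bounds on the semigroup, following A.~Lunardi \cite{Lun} (see \cite{BNV}\cite{Alp}). Our contribution is the combination of steps 1--3, in which only differential operators are ever commuted.

\subsection{General Framework}
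The setting is that of \cite{NSW}. Let $(Q,g)$ be a closed Riemannian manifold of dimension $d$, and let $\pi:X=T^*Q\to Q$ carry the symplectic volume $dqdp$. Let $E\to Q$ be a complex vector bundle of finite rank, with a Hermitian metric $g^E$ and a connection $\nabla^E$ which need not be unitary. We write $(\cE,\nabla^{\cE})$ for their pull-back to $X$. The norm and the scalar product of $L^2=L^2(X;\cE)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, the latter being antilinear on the left. The space $\cS=\cS(X;\cE)$ consists of the smooth sections which, with all their derivatives, decay rapidly in $p$.

Set $|p|_q^2=g^{jk}(q)p_jp_k$ and $\langle p\rangle_q=(1+|p|_q^2)^{1/2}$, and let $\cY$ be the geodesic vector field, that is, the Hamilton field of $\frac12|p|_q^2$. For $b>0$ we study
\[
P_{\pm,b}=\frac1{b^2}\cO\pm\frac1b\nabla^{\cE}_{\cY}\,,\qquad
\cO=\frac12\big(-g_{jk}(q)\partial_{p_j}\partial_{p_k}+|p|_q^2\big)\,.
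\]
Three Sobolev norms of \cite{NSW} enter the statement.

\begin{definition}\label{de:W}
We set $\|u\|_{\tW^{1,0}}=\|\cO^{1/2}u\|$. The norm $\|u\|_{\tW^1}$ is the supremum of the quantities
\[
\|\nabla^{\cE}_{T^H}u\|\qquad\text{and}\qquad\|\langle p\rangle_q^{k}\,T_1^V\cdots T_m^Vu\|\,,\quad k+m\leq2\,,
\]
where $T^H$ is the horizontal lift of a vector field on $Q$ and the $T_j^V$ are vertical lifts of one-forms on $Q$, all with $\mathcal C^1$-norm at most $1$. The space $\tW^1$ is the completion of $\mathcal C_0^\infty(X;\cE)$ for this norm, and $\tW^{2/3}$ is the complex interpolation space $[L^2,\tW^1]_{2/3}$.
\end{definition}

\subsection{Statement of the Main Result}
An operator is essentially maximal accretive when its closure is maximal accretive. For $\lambda\in\R$, let
\[
\mathcal N_{b,\lambda}(u)=\Big\|\frac{\cO}{b^2}u\Big\|+\Big\|\frac1b\big(\pm\nabla^{\cE}_{\cY}-i\lambda\big)u\Big\|
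+\frac1{b^{4/3}}\bigg[\|u\|_{\tW^{2/3}}+\Big\|\Big(\frac{|\lambda|}{\langle p\rangle_q}\Big)^{2/3}u\Big\|\bigg].
\]

\begin{theorem}\label{th:main}
There is a constant $C_g\geq1$, depending only on $(g,E,g^E,\nabla^E)$, with the following properties. For $b>0$ and $\kappa\geq C_g(1+b^2)$, the operator $\frac{\kappa}{b^2}+P_{\pm,b}$ is essentially maximal accretive on $\mathcal C_0^\infty(X;\cE)$ and on $\cS(X;\cE)$. For all $u$ in the domain of the closure $\overline P_{\pm,b}$ and all $\lambda\in\R$,
\begin{align}
\re\Big\langle u,\Big(\frac{\kappa}{b^2}+\overline P_{\pm,b}\Big)u\Big\rangle&\geq\frac1{2b^2}\Big[\|u\|_{\tW^{1,0}}^2+\kappa\|u\|^2\Big]\,,\label{eq:main1}\\
\Big\|\Big(\frac{\kappa}{b^2}+\overline P_{\pm,b}-\frac{i\lambda}b\Big)u\Big\|&\geq\frac1{C_g}\,\mathcal N_{b,\lambda}(u)\,,\label{eq:main2}\\
\Big\|\Big(\overline P_{\pm,b}-\frac{i\lambda}b\Big)u\Big\|+\frac1{b^2}\|u\|&\geq\frac1{C_g(1+b)^2}\,\mathcal N_{b,\lambda}(u)\,.\label{eq:main3}
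\end{align}
\end{theorem}

The main theorem of \cite{NSW} assumes $\kappa\geq C_g(1+b^5)$, and states \eqref{eq:main1} with $\frac14$ in place of $\frac12$ and \eqref{eq:main3} with $(1+b)^7$ in place of $(1+b)^2$. Since $1+b^2\leq2(1+b^5)$, it follows from Theorem~\ref{th:main} after doubling $C_g$.

\subsection{Outline of the article}
Section~\ref{sec:comm} lists four commutation relations, and Section~\ref{sec:sob} defines $\Lambda$. The two integrations by parts are in Section~\ref{sec:apriori}, and Theorem~\ref{th:main} is proved in Section~\ref{sec:final}. Section~\ref{sec:opt} shows that the powers of $b$ are optimal. The appendices prove two classical facts, a bound for the harmonic oscillator and the Heinz inequality. We take for granted only the spectral theorem for a connection Laplacian on a closed manifold and the basic properties of complex interpolation.

\section{Reduction to a unitary connection}\label{sec:comm}

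\subsection{Changing the connection}
The average $\nabla^{E,u}$ of $\nabla^E$ and of its adjoint connection is unitary. Let $Y$ be the derivative along $\cY$ for its pull-back. Then $Y$ is skew-symmetric on $\cS$, because $\cY$ preserves the volume, and
\[
\nabla^{\cE}_{\cY}=Y+\omega\,,\qquad\text{with }\omega(q,p)\in\mathrm{End}(E_q)\text{ linear in }p\,.
\]
Let $\eps\in(0,1]$ and assume from now on
\begin{equation}\label{eq:kappa}
\kappa\geq\eps^{-1}(1+b^2)\,.
\end{equation}
We set
\begin{equation}\label{eq:L}
K=\kappa+\cO\,,\quad S=b(\pm Y-i\lambda)\,,\quad L=K+S\,,\quad\text{so that}\quad
b^2\Big(\frac{\kappa}{b^2}+P_{\pm,b}-\frac{i\lambda}b\Big)=L\pm b\,\omega\,.
\end{equation}
Note that $K\geq\kappa\geq1$ and $b^2\leq\eps\kappa$. The term $\omega$ is left aside until Subsection~\ref{sec:back}.

The constants $C$ depend on $(g,E,g^E,\nabla^E)$, and never on $b$, $\lambda$ or $\kappa$. The value of $\eps$ is fixed in Proposition~\ref{pr:energy}, in terms of the geometric data. The constants may depend on it only after that point.

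\subsection{Commutation relations}
Take a local orthonormal frame $(e_1,\dots,e_d)$ of $TQ$. We use the fiber coordinates $p_j=p(e_j)$, and write $\partial_j=\partial/\partial p_j$ and $\Gamma_{jk}^\ell=g(\nabla^{LC}_{e_j}e_k,e_\ell)$. The derivative along the horizontal lift of $e_j$ is
\begin{equation}\label{eq:nablaj}
\nabla_j=\nabla^{E,u}_{e_j}+\sum_{k,\ell}\Gamma_{jk}^\ell(q)\,p_\ell\,\partial_k\,,
\qquad\text{and}\qquad Y=\sum_jp_j\nabla_j\,,\quad\cO=\frac12\sum_j(-\partial_j^2+p_j^2)\,.
\end{equation}
The gradients $\nH u=(\nabla_ju)_j$ and $\nV u=(\partial_ju)_j$ are globally defined sections of $\pi^*(T^*Q\otimes E)$, where $TQ$ and $T^*Q$ are identified by $g$. On such sections $\cO$ acts componentwise, and $Y$ acts through the tensor product of $\nabla^{LC}$ and $\nabla^{E,u}$. Thus $K$ and $S$ are defined there too, and $S$ is still skew-symmetric. Finally let
\[
B=\nV^*\nH=-\sum_j\partial_j\nabla_j\,.
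\]

\begin{proposition}\label{pr:comm}
There is an operator $\cR$, depending only on the geometric data, such that on $\cS$
\begin{align}
\nH K&=K\nH\,,& KS-SK&=\pm b\,B\,,\label{eq:comm1}\\
\nV S-S\nV&=\pm b\,\nH\,,& \nH S-S\nH&=\pm b\,\cR\,.\label{eq:comm2}
\end{align}
The operator $B$ is symmetric. For $u\in\cS$ and $|s|\leq2$,
\begin{equation}\label{eq:bounds}
\begin{aligned}
\|K^s\nV u\|&\leq C\|K^{s+1/2}u\|\,,&\qquad\|\cR u\|&\leq C\|K^{3/2}u\|\,,\\
\|K^sBu\|&\leq C\|K^{s+1/2}\nH u\|\,,&\qquad\|Yu\|&\leq C\|K^{1/2}\nH u\|\,.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Since $\Gamma^\ell_{jk}$ is antisymmetric in $(k,\ell)$, the last term of $\nabla_j$ is an infinitesimal rotation of the fiber. Hence $[\nabla_j,\cO]=0$, and $[\cO,Y]=\sum_j[\cO,p_j]\nabla_j=B$. This gives \eqref{eq:comm1}. As the commutator of a symmetric and a skew-symmetric operator, $B$ is symmetric.

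We check \eqref{eq:comm2} above a point $q_0$, in a frame such that $\Gamma_{jk}^\ell(q_0)=0$. Above $q_0$, the operator $Y$ acts componentwise and \eqref{eq:nablaj} gives
\[
[\partial_k,\nabla_j]=0\,,\qquad[\nabla_k,p_j]=0\,,\qquad[\nabla_k,\nabla_j]=R^E_{kj}+\sum_{\ell,m}R_{kjm\ell}\,p_\ell\,\partial_m\,.
\]
Here $R^E$ is the curvature of $\nabla^{E,u}$ and $R_{kjm\ell}=g(R(e_k,e_j)e_m,e_\ell)$ is the Riemann tensor. Therefore $[\partial_k,Y]=\nabla_k$ above $q_0$, and \eqref{eq:comm2} holds with
\[
(\cR u)_k=\sum_jp_j\Big(R^E_{kj}+\sum_{\ell,m}R_{kjm\ell}\,p_\ell\,\partial_m\Big)u\,.
\]
This is a polynomial of degree at most $3$ in $(p,\partial)$ with bounded coefficients. All of \eqref{eq:bounds} now follows from Proposition~\ref{pr:osc}, applied in each fiber and integrated over $Q$.
\end{proof}

\section{Sobolev spaces}\label{sec:sob}

The Hermite functions of degree $m$ on $T^*_qQ$, with values in $E_q$, form a Hermitian bundle $E_m\to Q$ of finite rank. We have $L^2=\bigoplus_{m\geq0}L^2(Q;E_m)$, and $\cO=m+d/2$ on the $m$-th summand. Because $\nH$ commutes with $\cO$, it restricts to a connection on $E_m$, which is unitary by \eqref{eq:nablaj}. The operator $\nH^*\nH$ restricts to the corresponding connection Laplacian. This is a symmetric elliptic operator on a closed manifold, so it has an orthonormal basis of smooth eigenvectors \cite[Chapter~III, \S5]{LaMi}.

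We thus obtain an orthonormal basis $(\phi_k)_{k\geq1}$ of $L^2$, contained in $\cS$, of joint eigenvectors of $K$ and $\nH^*\nH$. Let $\cF_n$ be the span of $\phi_1,\dots,\phi_n$, let $\Pi_n$ be the orthogonal projection onto $\cF_n$, and let $\cF=\bigcup_n\cF_n$.

\begin{definition}
The operator $\Lambda$ is the positive self-adjoint operator, diagonal in the basis $(\phi_k)$, such that
\[
\Lambda^6=b^2\nH^*\nH+\eps K^3\quad\text{on }\cF\,.
\]
The Hilbert space $\cV$ is $D(K^{1/2}\Lambda^3)$, with the norm $\|v\|_{\cV}=\|K^{1/2}\Lambda^3v\|$.
\end{definition}

All powers of $K$ and $\Lambda$ preserve $\cF_n$ and commute with each other. Their eigenvalues satisfy
\begin{equation}\label{eq:KLambda}
1\leq K\leq\eps^{-1/3}\Lambda^2\,.
\end{equation}
For $v\in\cF$ we have
\begin{equation}\label{eq:norms}
\|\Lambda^3v\|^2=b^2\|\nH v\|^2+\eps\|K^{3/2}v\|^2\,,\qquad
\|v\|_{\cV}^2=b^2\|K^{1/2}\nH v\|^2+\eps\|K^2v\|^2\,.
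\end{equation}
The space $\cF$ is dense in $\cV$. By \eqref{eq:bounds} and \eqref{eq:norms}, the operators $\nH$, $\nV$, $B$, $\cR$, $S$ and $L$ are continuous from $\cV$ to $L^2$, and \eqref{eq:bounds} for $s\leq0$ and \eqref{eq:norms} extend to $\cV$.

\begin{proposition}\label{pr:sob}
Every $u\in D(\Lambda^2)$ belongs to $\tW^{2/3}$, and $b^{2/3}\|u\|_{\tW^{2/3}}\leq C\|\Lambda^2u\|$.
\end{proposition}

\begin{proof}
Let $u\in\cF$. The difference $\nabla^E-\nabla^{E,u}$ is bounded, so Definition~\ref{de:W} and Proposition~\ref{pr:osc} give $\|u\|_{\tW^1}\leq C(\|\nH u\|+\|Ku\|)$. Since $b\|Ku\|\leq\eps^{1/2}\|K^{3/2}u\|$, we get $b\|u\|_{\tW^1}\leq C\|\Lambda^3u\|$. By density, the identity maps $D(\Lambda^3)$ into $\tW^1$ with norm at most $C/b$. We interpolate with the identity of $L^2$, and use the isometric identification $[L^2,D(\Lambda^3)]_{2/3}=D(\Lambda^2)$ (see \cite[Chapters~2 and~4]{Lun}).
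\end{proof}

\section{A priori estimates}\label{sec:apriori}

\subsection{Accretivity in the scale of $\Lambda$}

\begin{proposition}\label{pr:energy}
There is $\eps\in(0,1]$, depending only on the geometric data, such that under \eqref{eq:kappa}
\begin{equation}\label{eq:energy}
\re\langle\Lambda^{2s}v,Lv\rangle\geq\frac12\|K^{1/2}\Lambda^sv\|^2\qquad\text{for all }v\in\cF\text{ and }0\leq s\leq3\,.
\end{equation}
\end{proposition}

\begin{proof}
The claim is that $\re\langle\Lambda^{2s}v,(\frac12K+S)v\rangle\geq0$. For $s=0$ it holds because $S$ is skew-symmetric.

Consider $s=3$. By the skew-symmetry of $S$ and Proposition~\ref{pr:comm},
\begin{align*}
\re\langle\nH v,\nH Sv\rangle&=\pm b\,\re\langle\nH v,\cR v\rangle\,,\\
2\,\re\langle K^3v,Sv\rangle&=\langle v,[K^3,S]v\rangle=\pm b\sum_{j=0}^2\big\langle K^{3/2-j}\nV K^jv\,,\,K^{1/2}\nH v\big\rangle\,.
\end{align*}
Put $x=b\|K^{1/2}\nH v\|$ and $y=\|K^2v\|$. By \eqref{eq:bounds} and $K\geq\kappa$, the first line is bounded in modulus by $C\kappa^{-1}xy$, and the second one by $Cxy$. With $b^2/\kappa\leq\eps$, this gives
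\[
|\re\langle\Lambda^6v,Sv\rangle|\leq C\eps\,xy\leq C\eps^{1/2}(x^2+\eps y^2)=C\eps^{1/2}\langle\Lambda^6v,Kv\rangle\,.
\]
We fix $\eps$ so that $C\eps^{1/2}\leq\frac12$, and the case $s=3$ follows.

For the other values of $s$, take $n$ such that $v\in\cF_n$. Let $G$ be the endomorphism $\Pi_n(\frac12K+S)$ of the finite-dimensional space $\cF_n$. For $w(t)=e^{-tG}w(0)$ in $\cF_n$,
\[
\frac{d}{dt}\|\Lambda^sw\|^2=-2\,\re\langle\Lambda^{2s}w,(\tfrac12K+S)w\rangle\,.
\]
Hence, for $t\geq0$, the map $e^{-tG}$ is a contraction for the norm $\|\Lambda^s\cdot\|$ when $s=0$ and when $s=3$. By the Heinz inequality (Proposition~\ref{pr:heinz}), it is a contraction for every $s\in[0,3]$. The derivative at $t=0$, with $w(0)=v$, is therefore nonpositive, which is the claim.
\end{proof}

\subsection{A bound for one horizontal derivative}

\begin{proposition}\label{pr:pestov}
If $v\in\cV$ and $f=Lv$ belongs to $D(K^{1/2})$, then
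\[
\|\Lambda^3v\|\leq C\big(\|K^{1/2}f\|+\|K^{3/2}v\|\big)\,.
\]
\end{proposition}

\begin{proof}
For $v\in\cF$, the two relations \eqref{eq:comm2} and the symmetry of $B$ give
\begin{align*}
\pm b\|\nH v\|^2&=\langle\nV Sv,\nH v\rangle+\langle\nV v,S\nH v\rangle\\
&=\langle\nV Sv,\nH v\rangle+\langle\nV v,\nH Sv\rangle\mp b\langle\nV v,\cR v\rangle\\
&=2\,\re\langle Sv,Bv\rangle\mp b\langle\nV v,\cR v\rangle\,.
\end{align*}
The first and last expressions are continuous on $\cV$, so they agree for all $v\in\cV$. Under our assumption $Sv=f-Kv$ lies in $D(K^{1/2})$, and $\|K^{-1/2}Bv\|\leq C\|\nH v\|$ by \eqref{eq:bounds}. Thus
\[
b^2\|\nH v\|^2\leq C\|K^{1/2}Sv\|\;b\|\nH v\|+Cb^2\|K^{1/2}v\|\,\|K^{3/2}v\|\,.
\]
Since $b^2\|K^{1/2}v\|\leq\|K^{3/2}v\|$, we obtain $b\|\nH v\|\leq C(\|K^{1/2}f\|+\|K^{3/2}v\|)$. We conclude with \eqref{eq:norms}.
\end{proof}

\section{Final proof of Theorem~\ref{th:main}}\label{sec:final}

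Let $Z$ be the multiplication by $b|\lambda|/\langle p\rangle_q$.

\subsection{The shifted estimate}

\begin{proposition}\label{pr:shift}
For every $f\in\cF$ there is $v\in\cV$ such that $Lv=f$ and
\begin{equation}\label{eq:shift}
\|\Lambda^3v\|+\|Zv\|\leq C\|\Lambda f\|\,.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:energy} with $s=0$, the endomorphism $\Pi_nL$ of $\cF_n$ is injective. For $n$ large, there is therefore $v_n\in\cF_n$ with $\Pi_nLv_n=f$. Since $\Lambda^{2s}v_n\in\cF_n$, the inequality \eqref{eq:energy} becomes
\begin{equation}\label{eq:galerkin}
\|K^{1/2}\Lambda^sv_n\|^2\leq2\,\re\langle v_n,\Lambda^{2s}f\rangle\,,\qquad0\leq s\leq3\,.
\end{equation}
The case $s=3$ shows that $(v_n)$ is bounded in $\cV$, so a subsequence converges weakly to some $v\in\cV$. Testing $\Pi_nLv_n=f$ against each $\phi_k$ gives $Lv=f$. Passing to the weak limit in \eqref{eq:galerkin} with $s=2$ gives
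\[
\|K^{1/2}\Lambda^2v\|^2\leq2\|\Lambda^3v\|\,\|\Lambda f\|\,.
\]
By \eqref{eq:KLambda}, we have $\|K^{3/2}v\|\leq C\|K^{1/2}\Lambda^2v\|$ and $\|K^{1/2}f\|\leq C\|\Lambda f\|$. Proposition~\ref{pr:pestov} then yields
\[
\|\Lambda^3v\|\leq C\big(\|\Lambda f\|+\|\Lambda^3v\|^{1/2}\|\Lambda f\|^{1/2}\big)\,,
\]
and hence $\|\Lambda^3v\|\leq C\|\Lambda f\|$.

Finally $ib\lambda v=\pm bYv+Kv-f$, and $|Yv|\leq|p|_q|\nH v|$ pointwise. Dividing by $\langle p\rangle_q$, we find
\[
\|Zv\|\leq b\|\nH v\|+\|Kv\|+\|f\|\leq C\|\Lambda f\|\,.\qedhere
\]
\end{proof}

\subsection{Duality and interpolation}
The operator $L$ is accretive on $\mathcal C_0^\infty(X;\cE)$, and we let $\overline L$ be its closure. This is also the closure from $\cS$, because $\mathcal C_0^\infty(X;\cE)$ is dense in $\cS$ and $L$ is continuous on $\cS$. As $\cF\subset\cS$ is dense in $\cV$, we have $\cV\subset D(\overline L)$.

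\begin{proposition}\label{pr:unitary}
The operator $\overline L:D(\overline L)\to L^2$ is bijective. Every $u\in D(\overline L)$ belongs to $D(\Lambda^2)$ and satisfies
\begin{equation}\label{eq:unitary}
\|Ku\|+\|Su\|+\|\Lambda^2u\|+\|Z^{2/3}u\|\leq C\|\overline Lu\|\,.
\end{equation}
\end{proposition}

\begin{proof}
From $\re\langle u,\overline Lu\rangle\geq\kappa\|u\|^2$, the operator $\overline L$ is injective with closed range. The range contains $\cF$ by Proposition~\ref{pr:shift}, so $\overline L$ has a bounded inverse $T$. By \eqref{eq:shift},
\begin{equation}\label{eq:up}
\|\Lambda^3Tf\|\leq C\|\Lambda f\|\qquad\text{and}\qquad\|ZTf\|\leq C\|\Lambda f\|\qquad\text{for }f\in\cF\,.
\end{equation}

The formal adjoint $L'=K-S$ is obtained from $L$ by changing $(\pm,\lambda)$ into $(\mp,-\lambda)$, which leaves $\Lambda$ unchanged. So the inverse $T'$ of its closure also satisfies \eqref{eq:up}. The identity $\langle L'w,u\rangle=\langle w,Lu\rangle$ extends to the closures, and therefore $T'=T^*$. For $f,h\in\cF$ we deduce
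\[
|\langle h,\Lambda^{-1}Tf\rangle|=|\langle\Lambda^3T'\Lambda^{-1}h,\Lambda^{-3}f\rangle|\leq C\|h\|\,\|\Lambda^{-3}f\|\,.
\]
Thus the inequality $\|\Lambda^\beta Tf\|\leq C\|\Lambda^\alpha f\|$ holds on $\cF$ for $(\alpha,\beta)=(1,3)$ and for $(\alpha,\beta)=(-3,-1)$. By Proposition~\ref{pr:heinz} it holds on the whole segment between these points, which contains $(0,2)$ and $(-2,0)$:
\begin{equation}\label{eq:middle}
\|\Lambda^2Tf\|\leq C\|f\|\qquad\text{and}\qquad\|Tf\|\leq C\|\Lambda^{-2}f\|\,.
\end{equation}

Now let $\lambda\neq0$, so that $Z$ is injective. By \eqref{eq:up} and \eqref{eq:middle}, the inequality $\|Z^\beta Tf\|\leq C\|\Lambda^\alpha f\|$ holds for $(\alpha,\beta)=(1,1)$ and for $(\alpha,\beta)=(-2,0)$. By Proposition~\ref{pr:heinz} it holds for $(0,\frac23)$, that is, $\|Z^{2/3}Tf\|\leq C\|f\|$. This last bound is trivial for $\lambda=0$.

Since $\Lambda^2$ and $Z^{2/3}$ are closed, the bounds for $\Lambda^2Tf$ and $Z^{2/3}Tf$ extend from $\cF$ to all $f\in L^2$. We apply them to $f=\overline Lu$. The two remaining terms of \eqref{eq:unitary} follow from $\|Ku\|\leq C\|\Lambda^2u\|$ and $Su=\overline Lu-Ku$.
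\end{proof}

\subsection{Back to $P_{\pm,b}$}\label{sec:back}
Let $\kappa\geq C_0(1+b^2)$ with $C_0\geq\eps^{-1}$. Proposition~\ref{pr:osc} gives $\|\omega u\|\leq C\|K^{1/2}u\|$. With $K\geq\kappa\geq C_0b^2$ and \eqref{eq:unitary}, we get for $u\in D(\overline L)$
\[
b\,|\langle u,\omega u\rangle|\leq CC_0^{-1/2}\|K^{1/2}u\|^2\,,\qquad
b\|\omega u\|\leq CC_0^{-1/2}\|\overline Lu\|\,.
\]
We fix $C_0$ so large that both factors $CC_0^{-1/2}$ are at most $\frac12$.

By the second inequality, the closure of $L\pm b\,\omega$, from $\mathcal C_0^\infty(X;\cE)$ or from $\cS$, is the operator $(1\pm b\,\omega T)\overline L$ with domain $D(\overline L)$. It is bijective because $\|b\,\omega T\|\leq\frac12$, and
\begin{equation}\label{eq:equiv}
\|\overline Lu\|\leq2\|(\overline L\pm b\,\omega)u\|\,.
\end{equation}
By the first inequality, $\re\langle u,(L\pm b\,\omega)u\rangle\geq\frac12\|K^{1/2}u\|^2$ on $\cS$. This extends to $D(\overline L)$, since the graph norm controls $\|Ku\|$. In view of \eqref{eq:L}, the case $\lambda=0$ is \eqref{eq:main1}. A closed accretive operator which is bijective is maximal accretive, so the essential maximal accretivity is proved as well.

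Next, Proposition~\ref{pr:sob}, \eqref{eq:unitary} and \eqref{eq:equiv} give
\[
b^2\mathcal N_{b,\lambda}(u)=\|\cO u\|+\|(S\pm b\,\omega)u\|+b^{2/3}\|u\|_{\tW^{2/3}}+\|Z^{2/3}u\|\leq C_1\|(\overline L\pm b\,\omega)u\|
\]
with a geometric constant $C_1\geq1$. By \eqref{eq:L}, this is \eqref{eq:main2}. Choosing $\kappa=C_0(1+b^2)$, we conclude that
\[
\mathcal N_{b,\lambda}(u)\leq C_1\Big(\Big\|\Big(\overline P_{\pm,b}-\frac{i\lambda}b\Big)u\Big\|+\frac{\kappa}{b^2}\|u\|\Big)
\leq C_0C_1(1+b)^2\Big(\Big\|\Big(\overline P_{\pm,b}-\frac{i\lambda}b\Big)u\Big\|+\frac1{b^2}\|u\|\Big),
\]
which is \eqref{eq:main3}. Theorem~\ref{th:main} holds with $C_g=C_0C_1$.\hfill$\square$

\section{Optimality of Theorem~\ref{th:main}}\label{sec:opt}
Nier, Sang and White observed in \cite[Section~7.1]{NSW} that, in the scalar case, the constant of \eqref{eq:main3} must decay at least like $b^{-2/3}$ as $b\to+\infty$. A non-unitary connection forces the rate found above.

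\begin{proposition}
Let $Q=\R/2\pi\Z$, and let $E=Q\times\C$ have its standard metric and the connection $\nabla^E=d+dq$. If $\frac{\kappa}{b^2}+P_{+,b}$ is accretive, then $\kappa\geq\frac12(b^2-1)$. When $b^2$ is an odd integer, the factor $\frac{1}{C_g(1+b)^2}$ in \eqref{eq:main3} cannot be replaced by any number larger than $b^{-2}$.
\end{proposition}

\begin{proof}
On functions independent of $q$,
\[
b^2P_{+,b}=\cO+bp=\tfrac12\big(-\partial_p^2+(p+b)^2\big)-\tfrac12b^2\,.
\]
If $h_m$ is the $m$-th normalized Hermite function, then $u_m=(2\pi)^{-1/2}h_m(p+b)$ is a unit eigenvector of this operator, with eigenvalue $m+\frac12(1-b^2)$. The case $m=0$ gives the first assertion. If $b^2=2m+1$, then $P_{+,b}u_m=0$ and $\langle u_m,\cO u_m\rangle=-b\langle u_m,pu_m\rangle=b^2$. For $u=u_m$ and $\lambda=0$, the left-hand side of \eqref{eq:main3} is therefore $b^{-2}$, while $\mathcal N_{b,0}(u_m)\geq1$.
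\end{proof}

\appendix
\section{A bound for the harmonic oscillator}

\begin{proposition}\label{pr:osc}
Let $K=\kappa+\frac12(-\Delta_p+|p|^2)$ on $\R^d$, with $\kappa\geq1$. Let $A$ be a product of at most $k$ factors taken among the $p_j$ and the $\partial_j$. For $s\in\R$ and $u\in\cS(\R^d)$,
\[
\|K^sAu\|\leq C_{k,s}\|K^{s+k/2}u\|\,,
\]
where $C_{k,s}$ does not depend on $\kappa$.
\end{proposition}

\begin{proof}
On the Hermite functions of degree $m$, the operator $K$ equals $k_m=\kappa+m+d/2$. The operators $a_j^\pm=(p_j\mp\partial_j)/\sqrt2$ send degree $m$ to degree $m\pm1$, with norm at most $\sqrt{m+1}\leq k_m^{1/2}$. Since $1\leq k_{m+1}/k_m\leq2$, orthogonality gives $\|K^sa_j^\pm u\|\leq2^{|s|}\|K^{s+1/2}u\|$. The result follows by iteration and from $K\geq1$.
\end{proof}

\section{The Heinz inequality}
We use the inequality of \cite{Hei} (see also \cite{Kat}) in the following form, and recall its usual proof.

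\begin{proposition}\label{pr:heinz}
Let $A_1$ and $A_2$ be injective nonnegative self-adjoint operators in a Hilbert space. Assume that $A_1$ has an orthonormal basis of eigenvectors, with linear span $\cF$. Let $T$ be a bounded operator and let $M>0$. Then the set of pairs $(\alpha,\beta)\in\R^2$ such that
\[
Tf\in D(A_2^\beta)\quad\text{and}\quad\|A_2^\beta Tf\|\leq M\|A_1^\alpha f\|\qquad\text{for all }f\in\cF
\]
is convex.
\end{proposition}

\begin{proof}
Let $(\alpha_0,\beta_0)$ and $(\alpha_1,\beta_1)$ be in the set, and put $(\alpha_z,\beta_z)=(1-z)(\alpha_0,\beta_0)+z(\alpha_1,\beta_1)$. Take $f\in\cF$, and take a vector $h$ whose spectral support for $A_2$ is compact in $(0,+\infty)$. The function
\[
F(z)=\big\langle A_2^{\beta_{\bar z}}h\,,\,TA_1^{-\alpha_z}f\big\rangle
\]
is entire and bounded in the strip $0\leq\re z\leq1$. Imaginary powers are unitary, so $|F|\leq M\|h\|\|f\|$ on the two boundary lines. By the three lines theorem, the same bound holds at every $\theta\in[0,1]$. The vectors $h$ form a core of the self-adjoint operator $A_2^{\beta_\theta}$. Hence $TA_1^{-\alpha_\theta}f\in D(A_2^{\beta_\theta})$ and $\|A_2^{\beta_\theta}TA_1^{-\alpha_\theta}f\|\leq M\|f\|$. It remains to replace $f$ by $A_1^{\alpha_\theta}f\in\cF$.
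\end{proof}

\end{document}
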